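\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problemP}{Problem (P)}
\newtheorem*{gaps}{The two gaps (G)}
\newtheorem*{partA}{(A)}
\newtheorem*{partB}{(B)}
\newtheorem*{partC}{(C)}
\newtheorem*{partL}{(L)}
\newtheorem*{partDone}{(D1)}
\newtheorem*{partDtwo}{(D2)}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{On ropes that cannot fill the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How long can a rope on the unit sphere be if its thickness does not allow it to cover the sphere? Gerlach and von der Mosel found the longest ropes for the thickness values $\sin(\pi/2n)$. We solve the problem on the whole interval between the first two of these values, where the unique longest rope consists of four congruent circular arcs. For every smaller thickness $\sin\vartheta$ we determine, up to absolute constant factors, by how much the maximal length falls short of the area bound. The loss is of order $\vartheta\,\delta\sqrt{1-\delta}$, where $\delta$ is the fractional part of $\pi/2\vartheta$, and an explicit double spiral attains this order.
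\end{abstract}

\section{The problem}\label{sec:1}

How much rope is lost when it does not fit? A cord of just the right diameter can be laid on a ball so that no part of the surface shows. With a slightly different cord bare patches must appear, and one might expect a bare strip running all the way round the ball. We shall see that the damage can be confined to a spot comparable in size to the diameter of the cord, and we shall find out how large the bare area has to be.

Following Gonzalez and Maddocks \cite{GM99}, the \emph{thickness} $\triangle[\gamma]$ of a simple closed curve $\gamma$ is the infimum of the radii of all circles through three of its points.

\begin{problemP}
Given $\vartheta\in(0,\pi/2]$, maximize the length $\cL(\gamma)$ among all closed curves $\gamma\subset\Sp$ with $\triangle[\gamma]\ge\Theta:=\sin\vartheta$.
\end{problemP}

We call these curves \emph{ropes} and denote their maximal length by $\Lambda(\vartheta)$. Throughout, $d$ is the geodesic distance on $\Sp$, $\cB_t(x)$ is an open geodesic ball, and
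$$
\rho:=2\vartheta
$$
is the width of the rope. By the formula of Hotelling and Weyl \cite{H39,W39}, the tube $\cT:=\{x\in\Sp:d(x,\gamma)<\vartheta\}$ of a rope leaves uncovered the area
\begin{equation}\label{eq:G}
G:=\area(\Sp\setminus\cT)=4\pi-2\sin\vartheta\cdot\cL(\gamma).
\end{equation}
Hence $\Lambda(\vartheta)\le 2\pi/\sin\vartheta$. Gerlach and von der Mosel settled the case of equality.

\begin{theorem}[Sphere-filling ropes \cite{GvdM11a,GvdM11b}]\label{thm:old}
Problem {\rm(P)} has a solution for every $\vartheta$. One has $\Lambda(\vartheta)=2\pi/\sin\vartheta$ if and only if $\vartheta=\vartheta_n:=\pi/2n$ for an integer $n\ge1$. The solutions for $\vartheta_n$ arise from $n$ equidistant latitudinal circles by turning one hemisphere against the other through an angle $2k\vartheta_n$ with $\gcd(k,n)=1$.
\end{theorem}

For $\vartheta_{n+1}<\vartheta<\vartheta_n$ this gives $\Lambda(\vartheta_n)\le\Lambda(\vartheta)<2\pi/\sin\vartheta$, a bracket whose width does not tend to zero with $\vartheta$. The same authors proposed a candidate for $\vartheta_2<\vartheta<\vartheta_1$ in \cite{GvdM11a}, and left both this range and all other intermediate values open \cite[Section 4]{GvdM11b}. Their ropes have recently been shown by Pimentel \cite{P26} to minimize the mean distance to the points of the sphere, again for the values $\vartheta_n$. We know of no other thickness for which (P) has been solved.

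In Section \ref{sec:2} we solve (P) for all $\vartheta\ge\pi/4$ (Theorem \ref{thm:exact}) and construct long ropes for all $\vartheta<\pi/4$ (Theorem \ref{thm:spiral}). In Section \ref{sec:3} we prove that no rope improves on the loss of these by more than an absolute factor (Theorem \ref{thm:main}). The exact value of $\Lambda$ for intermediate $\vartheta<\pi/4$ remains open; see Section \ref{sec:4}.

It is convenient to express thickness in terms of reach. A compact set $S\subset\Sp$ has \emph{reach at least} $t\le\pi/2$ if every point of $\Sp$ at distance less than $t$ from $S$ has a unique nearest point in $S$. Since $x\in\R^3\setminus\{0\}$ and $x/|x|$ have the same nearest points in $S$, this means that the Euclidean reach of $S$ is at least $\sin t$. We use three known facts.
\begin{enumerate}
\item[(R1)] A simple closed curve on $\Sp$ is a rope if and only if it has reach at least $\vartheta$. It is then of class $C^{1,1}$, with geodesic curvature $|k_g|\le\cot\vartheta$ \cite[Lemmas 1 and 4]{CKS02}.
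\item[(R2)] If $S$ has reach at least $t$ and a geodesic leaves $S$ at $\xi$ in a normal direction, then $\xi$ is the unique nearest point in $S$ to each point of the geodesic before length $t$ \cite[Theorem 4.8]{F59}.
\item[(R3)] Let $d_S$ be the length of shortest paths within $S$, and $R=\sin t$. Then $S$ has reach at least $t$ if and only if $d_S(p,q)\le 2R\arcsin(|p-q|/2R)$ for all $p,q\in S$ with $|p-q|<2R$ \cite[Theorem 1]{BLW19}.
\end{enumerate}

A rope bounds two discs. Let $K_+$ and $K_-$ be the parts of these discs not covered by $\cT$, and put $K:=K_+\cup K_-$. We call $K_\pm$ the \emph{gaps}, although they may well have area zero. The open normal segments of length $\rho$ centred on $\gamma$ partition $\cT$, and each of them runs from $K_+$ to $K_-$. Sliding along them retracts the closed discs onto the gaps. Every path from $K_+$ to $K_-$ crosses $\gamma$ and so has length at least $\rho$. These observations give the following.

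\begin{gaps}
The sets $K_\pm$ are compact and path connected. The nearest points in $K_+$ and $K_-$ to a point $z\in\cT$ are unique; they are the ends of the normal segment through $z$. In particular
$$
K_\pm=\{x:d(x,K_\mp)\ge\rho\},\qquad \gamma=\{x:d(x,K_+)=\vartheta\},
$$
and both gaps have reach at least $\min\{\rho,\pi/2\}$.
\end{gaps}

\section{Explicit ropes for every thickness}\label{sec:2}

What becomes of the tennis ball seam, the solution for $\vartheta=\pi/4$, when the rope swells? Let $\pi/4<\vartheta<\pi/2$ and $R:=\pi-\rho<\pi/2$. A \emph{lens} is the intersection of two distinct overlapping closed geodesic discs of radius $R$. Let $\alpha$ be its exterior angle at the two vertices, and let $\alpha'$ be the angle that each edge subtends at the centre of its disc. The right triangle formed by a vertex, the centre of a disc and the centre of the lens gives
\begin{equation}\label{eq:lens}
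\cot\frac\alpha2\,\cot\frac{\alpha'}2=\cos R=2\Theta^2-1 .
\end{equation}

The curve at distance $\vartheta$ from the lens consists of two arcs of geodesic radius $\vartheta$ and two of geodesic radius $R+\vartheta=\pi-\vartheta$. Its length is $2(\alpha+\alpha')\Theta$. It is a rope, because it misses both balls of radius $\vartheta$ that are tangent to it at any given point. Indeed, the inner ball is centred on the lens. The outer ball is the complement of the closed $\vartheta$-neighbourhood of a disc of radius $R$ that supports and contains the lens.

By \eqref{eq:lens},
$$
\cot\frac{\alpha+\alpha'}2=\frac{\cos R-1}{\cot(\alpha/2)+\cot(\alpha'/2)}<0 .
$$
So $\alpha+\alpha'>\pi$, and by the inequality between the arithmetic and geometric means this sum is maximal exactly for $\alpha=\alpha'$. In that case $\sin(\alpha/2)=1/(\sqrt2\,\Theta)$, and the four arcs are congruent. We claim no novelty for the idea of deforming the seam (compare the candidate in \cite{GvdM11a}). The point is that no rope does better.

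\begin{theorem}[Explicit solutions]\label{thm:exact}
For every $\Theta=\sin\vartheta\in[1/\sqrt2,1]$,
$$
\Lambda(\vartheta)=8\,\Theta\arcsin\frac1{\sqrt2\,\Theta}.
$$
The solution of {\rm(P)} is unique up to congruence. It consists of four congruent circular arcs of Euclidean radius $\Theta$.
\end{theorem}

The essential tool is the reverse isoperimetric inequality of Borisenko and Drach \cite{BD15}: \emph{if a convex domain on $\Sp$ is supported at each boundary point by a disc of radius $R<\pi/2$ containing it, then its area is at least that of the lens with the same perimeter, and equality holds only for that lens.}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The two extreme values of $\Theta$ are covered by Theorem \ref{thm:old}. Let $\gamma$ be a rope with $\pi/4<\vartheta<\pi/2$. By (G),
$$
K_+=\bigcap_{y\in K_-}\overline{\cB_R(-y)} .
$$
If $K_+$ is a point or a full disc of radius $R$, then $\cL(\gamma)=2\pi\Theta$, which is less than the length obtained from any lens. Otherwise $K_+$ is a convex domain to which the inequality applies. Its perimeter $\ell$ is less than $2\pi\sin R$, so there is a lens of perimeter $\ell$. Since $\gamma$ is the parallel curve of $K_+$ at distance $\vartheta$, Steiner's formula gives
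$$
\cL(\gamma)=\ell\cos\vartheta+\bigl(2\pi-\area(K_+)\bigr)\sin\vartheta .
$$
Thus $\gamma$ is shorter than the rope around that lens, unless $K_+$ is itself a lens. Among lenses we have already found the unique best one.
\end{proof}

For thinner ropes the gaps are no longer convex, and we turn to a spiral. Let $\vartheta<\pi/4$ and write
$$
\frac{\pi}{2\vartheta}=n+\delta,\qquad n\ge2\ \text{ an integer},\quad 0<\delta<1,\qquad \tau:=\delta\rho=\pi-n\rho .
$$
Choose points $a,b$ at distance $\rho$ on a great circle $E$, with midpoint $o$. Let $J$ be the half-turn about $o$, and let $H$ be one of the closed hemispheres bounded by $E$. On $H$ we use polar coordinates $(t,\psi)$ about $a$, with $0\le\psi\le\pi$ and $\psi=0$ pointing to $b$. Consider the semicircles
$$
c_j:=\{t=t_j\}\subset H,\qquad t_j:=\tau+(2j+1)\vartheta,\qquad j=0,\dots,n-1,
$$
and their images $Jc_j$. In terms of arclength on $E$, measured from $a$ towards $b$, the ends of $c_j$ are $\pm t_j$ and those of $Jc_j$ are $\rho\pm t_j$. So $c_j$ is continued by $Jc_{j+1}$, and $Jc_j$ by $c_{j+1}$. Since $t_{n-1}=\pi-\vartheta$, the two resulting strands meet at $-o$. We obtain a single $C^1$ arc with two loose ends near $o$.

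To join these ends, let $a'\in H$ be the point with $d(a,a')=\tau$ and $d(o,a')=\vartheta$, and put $b':=Ja'$. The isosceles triangle $aoa'$ has base angles
$$
\omega=\arccos\frac{\tan(\tau/2)}{\tan\vartheta}\in\Bigl(0,\frac\pi2\Bigr).
$$
Remove the part $\psi<\omega$ from $c_0$. From the new endpoint follow the circle of radius $\vartheta$ about $a'$, which is tangent to $c_0$ there, through the angle $\pi-\omega$ until it reaches $o$. Do the same with $Jc_0$. The result is a closed $C^1$ curve $\beta_\vartheta$.

\begin{theorem}[Double spirals]\label{thm:spiral}
The curve $\beta_\vartheta$ is a rope of length $2\pi/\sin\vartheta-\Phi(\tau)$, where
$$
\Phi(\tau):=\frac{\pi(1-\cos\tau)}{\sin\vartheta}-2\pi\sin\vartheta+2\omega\bigl(\sin(\tau+\vartheta)+\sin\vartheta\bigr)\le 32\,\vartheta\,\delta\sqrt{1-\delta}.
$$
\end{theorem}

\begin{proof}
The normal segments of length $\rho$ sweep out the half annuli $\{|t-t_j|\le\vartheta\}\subset H$, the first one restricted to $\psi\ge\omega$, a sector $S$ of radius $\rho$ and angle $\pi-\omega$ about $a'$, and the images of these pieces under $J$. We show that the pieces have disjoint interiors. For this it suffices to locate $S$. The annuli leave free the set
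$$
W:=\{t\le\tau\}\cup\{t\le\tau+\rho,\ \psi\le\omega\}\subset H
$$
and its image $JW$.

The sector $S$ lies on the same side as $b$ of the great circle through $a',o,b'$, and $JS$ lies on the other side. Next, $S$ lies on the same side as $b$ of the great circle through $a,a'$, and within distance $\tau+\rho$ of $a$. Hence $S\cap H\subset W$.

The convex set $S\cap JH$ is bounded by the segment $[o,b']$, by an arc of $\partial\cB_\rho(a')$ from $b'$ to a point $y\in E$, and by the segment $[y,o]$, which contains $b$. We have $d(b,b')=\tau$ and $d(b,y)=d(a,y)-\rho\le\tau$. On $\partial\cB_\rho(a')$ the distance to $b$ increases with the angle from the ray $a'b$, so the whole arc lies within distance $\tau$ of $b$. Therefore $S\cap JH$ is covered by the triangle $obb'$ and the half disc of radius $\tau$ about $b$. Both lie in $JW$.

All arcs of $\beta_\vartheta$ have radii in $[\vartheta,\pi-\vartheta]$, so the normal exponential map is a local homeomorphism at distances less than $\vartheta$. As the pieces do not overlap, it is injective there, and $\beta_\vartheta$ is a rope by (R1). Its length is
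$$
2\pi\sum_{j=0}^{n-1}\sin t_j-2\omega\sin(\tau+\vartheta)+2(\pi-\omega)\sin\vartheta ,
$$
and the sum telescopes to $(1+\cos\tau)/(2\sin\vartheta)$. This gives the formula for $\Phi$.

If $\delta\le\frac12$, then $\omega\le\pi/2$ yields $\Phi\le\pi\tau^2/(2\sin\vartheta)+\pi\tau\le10\,\vartheta\delta$. For $\delta\ge\frac12$ note that the first two terms of $\Phi$ add up to $\pi(\cos\rho-\cos\tau)/\sin\vartheta\le0$, and that
$$
\frac{4\omega^2}{\pi^2}\le1-\cos\omega=\frac{\tan\vartheta-\tan\delta\vartheta}{\tan\vartheta}\le\frac\pi2(1-\delta).
$$
Hence $\Phi\le8\omega\vartheta\le16\,\vartheta\sqrt{1-\delta}$. In both cases the stated bound follows.
\end{proof}

\section{The unavoidable loss of length}\label{sec:3}

Could a more cunning arrangement, with the misfit spread thinly over many windings, lose much less than our spirals? It cannot, however thin the rope.

\begin{theorem}[Sharp order of the loss]\label{thm:main}
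There is an absolute constant $c>0$ such that for all $\vartheta\in(0,\pi/4]$,
$$
c\,\vartheta\,\delta\sqrt{1-\delta}\ \le\ \frac{2\pi}{\sin\vartheta}-\Lambda(\vartheta)\ \le\ 32\,\vartheta\,\delta\sqrt{1-\delta},
$$
where $\delta\in[0,1)$ is the fractional part of $\pi/2\vartheta$.
\end{theorem}

In particular $\Lambda(\vartheta)=2\pi/\sin\vartheta-O(\vartheta)$, and this error term is optimal. The two sides of a sphere-filling value behave quite differently. For $n\ge3$ and small $s>0$ the loss is of order $ns$ at $\vartheta_n-s$, but of order $\sqrt s$ at $\vartheta_n+s$.

The upper bound follows from Theorem \ref{thm:spiral}, and for $\delta=0$ from Theorem \ref{thm:old}. Here is the plan for the lower bound. If little area is uncovered, each gap is a slightly thickened arc (Part A), and it can be crossed at little cost away from its two ends (Part B). An averaging argument then shows that most points are joined to two of the four ends by geodesics that cross the windings almost without delay (Part C). This forces the ends into two antipodal pairs, and the great circle through them has no room for the misfit (Part D).

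Suppose that the lower bound fails. By \eqref{eq:G} there are then a sequence of ropes, with varying $\rho\le\pi/2$ and $\delta\in(0,1)$, and numbers $\eps>0$ such that
$$
G\le\eps\rho^2,\qquad \frac{\eps}{\delta\sqrt{1-\delta}}\to0 .
$$
Write $\pi=m\rho+\sigma$, where $m$ is an integer nearest to $\pi/\rho$. Along a subsequence we are in one of two cases:
\begin{align*}
&\text{\emph{thin case}:} &&\sigma=\delta\rho>0 &&\text{and}\quad \eps\rho=o(\sigma);\\
&\text{\emph{thick case}:} &&\sigma=-(1-\delta)\rho<0 &&\text{and}\quad \eps^2\rho=o(|\sigma|).
\end{align*}
We suppress the index. The symbols $O$ and $o$ refer to this sequence and are uniform in the points involved, and all assertions are meant for its late terms. The width $\rho$ may or may not tend to zero. We use the scales
$$
h:=\eps^{1/3}\rho,\qquad r:=\eps^{1/7}\rho,
$$
which satisfy $G=o(h^2)$, $\sqrt{h\rho}=o(r)$ and $r=o(\rho)$.

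\medskip
{\bf A. Spines and tips.} Connected planar sets with positive reach and empty interior are points or $C^{1,1}$ curves, as shown by Crasta and Fragal\`a \cite{CF16}. We need a version for sets of small area.

\begin{partA}
Each gap $K_\pm$ contains a $C^{1,1}$ arc $\Sigma_\pm$ with reach at least $\rho$ and curvature $O(1/\rho)$, whose ends are at least $\rho/4$ apart, such that $K_\pm$ lies within distance $h$ of $\Sigma_\pm$.
\end{partA}

The diameter of $K_+$ exceeds $\rho/2$. Otherwise, by (G), $K_-$ would contain the complement of a ball of radius $3\rho/2\le3\pi/4$, whereas $G\to0$. By (G) and (R3) the metric $d_{K_+}$ is finite and continuous. Let $\Sigma_+$ be a shortest path in $K_+$ between two points that maximize it. By (R3) these points are at least $\rho/4$ apart. Since $d_{\Sigma_+}=d_{K_+}$ on $\Sigma_+$, another application of (R3) shows that $\Sigma_+$ has reach at least $\rho$. The inequality in (R3) and the parallelogram law bound the second difference quotients of its arclength parametrization by $O(1/\rho)$.

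Next let $X\subset K_+$ have diameter $O(h)$, and let $z\notin K_+$ be a point of its convex hull. By (G), $z$ lies at depth $d(z,K_+)$ in a ball of radius $\rho$ that misses $X$. On the scale $h$ this ball is a half-plane up to an error $o(h)$. Hence $d(z,K_+)=o(h)$, and $z$ is within $o(h)$ of the boundary of the hull. Since $G=o(h^2)$, the hull has inradius $o(h)$. So \emph{$X$ lies within $o(h)$ of a great circle}.

Suppose now that $K_+$ extends farther than $h$ from $\Sigma_+$. By connectedness some $z\in K_+$ has distance exactly $h$ from $\Sigma_+$; let $P\in\Sigma_+$ be its nearest point. The set $X=K_+\cap\cB_{2h}(P)$ contains a subarc of $\Sigma_+$ of length $h$, so it lies within $o(h)$ of the great circle tangent to $\Sigma_+$ at $P$. Thus $P$ is an end of $\Sigma_+$, and $z$ lies on the outward tangent up to $o(h)$.

Take the segment of length $h/5$ centred at $P$ and orthogonal to $\Sigma_+$. Prolong it at both ends along normal segments of the tube to $K_-$, and close it up within $K_-$. This loop meets $K_+$ only within $o(h)$ of $P$, and the added parts keep distance $h/10-o(h)$ from $K_+$. Let $\tilde P$ be the other end of $\Sigma_+$. The path from $\tilde P$ along $\Sigma_+$ to $P$ and straight on to $z$ stays within $o(h)$ of $K_+$, so it crosses the loop exactly once. Therefore every path in $K_+$ from $\tilde P$ to $z$ meets the loop. With (R3) we get $d_{K_+}(\tilde P,z)\ge d_{K_+}(\tilde P,P)+h-o(h)$, contrary to the choice of $\Sigma_+$. The same argument applies to $K_-$, and (A) is proved.

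We call $\Sigma_\pm$ the \emph{spines} and their four ends the \emph{tips}. Distinct tips are at least $\rho/4$ apart. To a tip $P$ we attach its \emph{cap} and a somewhat larger ball,
$$
C_P:=K\cap\overline{\cB_r(P)},\qquad B_P:=\cB_{\sqrt{r\rho}}(P).
$$

\medskip
{\bf B. Crossing a gap.} Away from the caps, the total cost of crossing is controlled by the uncovered area.

\begin{partB}
There is a function $w\ge0$ on $\cT$ with $\int_\gamma w\,ds=O(G)$ and $\int_{\cT}w\,dA=O(G)$ that has the following property. If $z\in\cT$ and $d(z,K_\pm)\le\vartheta$, then either the nearest point to $z$ in $K_\pm$ lies in a cap, or $z$ is joined to $\gamma$ by an arc of length at most $d(z,K_\pm)+\vartheta+w(z)$ that crosses $\Sigma_\pm$ once, at an interior point, and meets the spines nowhere else.
\end{partB}

We treat $K_+$, and add the two resulting functions at the end. Put
$$
U:=\min\{\rho,\,d(\cdot,K_+)\}.
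$$
Let $\xi\in\Sigma_+$ be at arclength at least $r/2$ from both ends, let $e$ be a unit normal at $\xi$, and put $z(t)=\xi\cos t+e\sin t$ for $0\le t\le3\rho/4$. By (R2), $d(z(t),\Sigma_+)=t$. So by (A) the function $f(t):=t-U(z(t))$ takes values in $[0,h]$.

Consider a point $z=z(t)$ with $U(z)>0$, and let $z^*$ be its nearest point in $K_-$. Then $d(z,z^*)=\rho-U(z)\ge\rho/4$ and $d(\xi,z^*)\le\rho+f$, while all of $\Sigma_+$ has distance at least $\rho$ from $z^*$. Let $\phi$ be the angle at $\xi$ in the triangle $\xi zz^*$. Moving along $\Sigma_+$ by arclength $\ell\le r/2$ in the appropriate direction, we find
$$
\rho\le\rho+f-\ell\sin\phi+O(\ell^2/\rho).
$$
The choice $\ell=\sqrt{f\rho}=o(r)$, or $\ell\to0$ if $f=0$, gives $\sin^2\phi=O(f/\rho)$. The exterior angle $\alpha$ of the triangle at $z$ is the angle between $\dot z$ and $\nabla U$. It is at most $2\pi/3$, because $\xi z^*$ is the longest side. By the law of sines, $\alpha^2=O(f/\rho)=o(1)$. Thus
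$$
f'=1-\cos\alpha=O(f/\rho)\qquad\text{wherever }U(z(t))>0 .
$$
It follows that $U(z(t))$ vanishes on an interval $[0,g(\xi,e)]$ and afterwards increases at rate $1-o(1)$. By Gronwall's inequality, $f=O(g(\xi,e))$ throughout.

In particular the normal geodesic meets $\gamma=\{U=\vartheta\}$ exactly once, at $t=\vartheta+O(g(\xi,e))$. The coordinates $(\xi,t)$ are injective and Lipschitz with constant $O(1)$, so the point of intersection is an $O(1)$-Lipschitz function of $\xi$. For $t\le h$ their Jacobian is $1+o(1)$, whence $\int g\,d\xi=O(G)$ on either side of the spine. On the two normals at $\xi$ we let $w$ be a sufficiently large constant multiple of $g(\xi,e)+g(\xi,-e)$, and elsewhere we put $w=0$. Both integral bounds follow, and for $z$ on these normals the geodesic through $\xi$ is the required arc.

It remains to consider $z$ whose nearest point $\xi\in\Sigma_+$ is within arclength $r/2$ of a tip. The nearest point to $z$ in $K_+$ is within $h$ of some $\xi'\in\Sigma_+$, and $d(z,\xi')\le d(z,\xi)+h$. By (R2), $\xi'$ lies outside the ball of radius $\rho$ that touches $\Sigma_+$ at $\xi$ and is centred on the ray $\xi z$. As $d(z,\xi)\le3\rho/4$, this forces $d(\xi,\xi')=O(\sqrt{h\rho})=o(r)$. So the nearest point in $K_+$ lies in the cap, and (B) is proved.

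\medskip
{\bf C. Counting the windings.} Across successive windings $U$ runs up and down between $0$ and $\rho$. We unfold it. The lifts of the spines cut the universal cover of $\Sp\setminus\{\text{tips}\}$ into sheets whose adjacency graph is a tree. Put $u=U$ on one sheet. On passing to an adjacent sheet, reflect the formula for $u$ in the value that $u$ takes on the separating spine. Thus $u=\pm U+2k\rho$ on every sheet, with $k\in\Z$.

We regard $u$ as a multivalued function on the sphere, to be continued along paths. It is $1$-Lipschitz along paths, and it takes values in $\vartheta+\rho\Z$ exactly on $\gamma$. In the ball $B_P$ a branch has the form $u_P\pm d(\cdot,K)$. The constant $u_P\in\rho\Z$, the \emph{level} of $P$, is the value of $u$ on the cap. It does not change along paths in $B_P$, and a circuit around $P$ reflects $u$ in $u_P$. This has the following consequence.

\begin{partL}
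In a simply connected domain that contains $B_P$ and no other tip, a given branch of $u$ arrives at the same level $u_P$ along all paths.
\end{partL}

The \emph{lag} of a path is its length minus the increase of $u$ along it. It is nonnegative and additive.

\begin{partC}
There is a function $\lambda\ge0$ on $\cT$ with $\int_\cT\lambda\,dA=O(\eps\rho)$ that has the following property. For each $x\in\cT$ with $\pm x\notin\gamma$, and each branch of $u$ or $-u$ at $x$, some geodesic arc of length at most $\pi$ leads from $x$ to a cap with lag at most $\lambda(x)$.
\end{partC}

Parametrize $\gamma$ by arclength and put
$$
\lambda(x):=w(x)+\sum_{s:\ \langle\gamma'(s),x\rangle=0}w(\gamma(s)).
$$
The sum runs over the normal great circles through $x$. We integrate it as in Crofton's formula for the tangent indicatrix. The area formula for the normal exponential map gives
$$
\int w(\gamma(s))\int_{-\pi}^{\pi}|\cos t-k_g(s)\sin t|\,dt\,ds
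=4\int_\gamma w\sqrt{1+k_g^2}\,ds\le\frac4{\sin\vartheta}\int_\gamma w\,ds .
$$
By (B), therefore, $\int\lambda\,dA=O(G/\rho)=O(\eps\rho)$.

Fix $x$ and a branch $u$; the argument for $-u$ is the same. For $v>u(x)$ let $D(v)$ be the infimum of the lengths of paths from $x$ that end with $u=v$ and miss the tips, except possibly at their final point. Put $\operatorname{lag}(v):=D(v)-v+u(x)$. When $D(v)$ is finite, take a uniform limit of a minimizing sequence and stop it at its first contact with a cap, if there is one. The stopped path has lag at most $\operatorname{lag}(v)$. No subarc of it can be shortened by a small deformation, so it is a geodesic arc of length at most $\pi$.

Let $v_0<v_1<\dots$ be the elements of $\vartheta+\rho\Z$ above $u(x)$, and follow the normal segment through $x$ in the direction of increasing $u$. If it reaches $\gamma$ before $K$, then $\operatorname{lag}(v_0)=0$. Otherwise (B) shows that either this segment ends in a cap, and we are done, or $\operatorname{lag}(v_0)\le w(x)$.

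Suppose that the limit path for $v_j$ meets no cap. Then it ends orthogonally at a point $\gamma(s_j)$, so that $\langle\gamma'(s_j),x\rangle=0$. Apply (B) to $\gamma(s_j)$ and the gap lying ahead. In the first alternative, prolonging the geodesic by $\vartheta$ leads to a cap without further lag. The prolonged arc is minimizing for $v_j+\vartheta$, so its length is at most $\pi$. In the second alternative,
$$
\operatorname{lag}(v_{j+1})\le\operatorname{lag}(v_j)+w(\gamma(s_j)).
$$
The points $\gamma(s_j)$ are distinct, because a geodesic arc of length at most $\pi$ from $x$ to a point other than $-x$ is unique and so determines the value of $u$. Hence all lags that occur are at most $\lambda(x)$. Since $D(v_j)\ge v_j-u(x)$ eventually exceeds $\pi$, a cap is reached after finitely many steps. This proves (C).

\medskip
{\bf D. Global patterns of almost sphere-filling ropes.} Choose a great circle through each of the six pairs of tips. Call a point $x$ as in (C) \emph{good} if it has distance at least $\theta$ from these circles and $\lambda(x)\le M\eps\rho$. We fix the constants $\theta>0$ and $M$ so that the points that are not good have total area less than $1$.

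For each good $x$, apply (C) to a branch $u$ and to $-u$. We obtain shortest segments from $x$ to points $p\in C_P$ and $p'\in C_{P'}$, along which $u$ increases and decreases, respectively, at unit rate up to a total error $O(\eps\rho)$. We say that $x$ is \emph{served} by the pair $\{P,P'\}$, and we write $\nu(x)\in\R^3$ for the unit tangent vector at $P$ pointing to $x$.

\begin{partDone}
If $x$ is good, then $P+P'=O(r)$ and $\sigma=O(r)$, and the levels reached at $p$ and $p'$ differ by $m\rho$. Up to $O(\eps\rho)$, no point of $C_P$ is closer to $x$ than $p$, and no point of $C_{P'}$ is closer to $x$ than $p'$. Moreover,
$$
p+p'=\begin{cases}O(\eps\rho)&\text{in the thick case},\\
\sigma\,\nu(x)+o(\sigma)&\text{in the thin case}.\end{cases}
$$
\end{partDone}

Note that the unit tangent vector at $P'$ pointing to $x$ is then $\nu(x)+o(1)$, so the roles of $P$ and $P'$ are symmetric.

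\begin{partDtwo}
The tips form two pairs $\{P,P'\}$ and $\{Q,Q'\}$ as in {\rm(D1)}. The great circle $E$ through $P$ and $Q$ separates the good points served by one pair from those served by the other. If $p\in C_P$ and $p'\in C_{P'}$, and if $q,\tilde q$ both lie in $C_Q$ or both lie in $C_{Q'}$, then
\begin{equation}\label{eq:equator}
d(p,q)+d(\tilde q,p')\ge m\rho .
\end{equation}
\end{partDtwo}

We first show how these two patterns rule out both cases. Observe that $\rho/4\le d(P,Q)\le\pi-\rho/5$, because $Q$ is at least $\rho/4$ away from both $P$ and $P'=-P+O(r)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the \emph{thick case}, (D1) provides points $p,p',q,q'$ in the four caps such that $p^*:=-p'$ and $q^*:=-q'$ are within $O(\eps\rho)$ of $p$ and $q$. Add the inequality \eqref{eq:equator} for $\tilde q=q$ to the corresponding one for $q'$. This gives
$$
2m\rho\le 2\pi+d(p,q)-d(p^*,q)-d(p,q^*)+d(p^*,q^*).
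$$
The mixed second derivative of $d$ has norm $1/\sin d$, which is $O(1/\rho)$ on $B_P\times B_Q$. So the right-hand side is $2\pi+O(\eps^2\rho)$. Hence $|\sigma|=O(\eps^2\rho)$, a contradiction.

In the \emph{thin case} we show that the caps of $Q$ and $Q'$ would have to be both narrow and wide. Let $e_P$ and $e_Q$ be the unit tangents of $E$ at $P$ and $Q$, oriented from $P$ towards $Q$. On $B_P\times B_Q$ the two partial gradients of $d$ are $-e_P+o(1)$ and $e_Q+o(1)$.

A lune of angle $\pi/4$ has area greater than $1$. By (D2) there is therefore a good point $x$, served by $\{P,P'\}$, with $\langle\nu(x),e_P\rangle\ge1/\sqrt2$. For its points $p,p'$ and any $\tilde q\in C_Q$, (D1) gives
$$
d(\tilde q,p')=\pi-d(\tilde q,-p')=\pi-d(\tilde q,p)-\sigma\langle\nu(x),e_P\rangle+o(\sigma).
$$
Inserting this into \eqref{eq:equator}, we get $d(p,\tilde q)-d(p,q)\le(1-1/\sqrt2)\sigma+o(\sigma)$ for all $q,\tilde q\in C_Q$. Consequently every difference $v$ of two points of $C_Q$ satisfies
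\begin{equation}\label{eq:narrow}
|\langle v,e_Q\rangle|\le\bigl(1-1/\sqrt2\bigr)\sigma+o(\sigma+|v|).
\end{equation}
A good point with $\langle\nu(x),-e_P\rangle\ge1/\sqrt2$ gives the same estimate for $C_{Q'}$.

Now choose good points $y_\pm$, served by $\{Q,Q'\}$, whose directions $\nu_\pm$ satisfy $\langle\nu_\pm,\pm e_Q\rangle\ge1/\sqrt2$. Let $q_\pm\in C_Q$ and $q'_\pm\in C_{Q'}$ be their points, and put $v=q_+-q_-$ and $v'=q'_+-q'_-$. By (D1),
\begin{equation}\label{eq:wide}
\langle v+v',e_Q\rangle\ge\sqrt2\,\sigma-o(\sigma).
\end{equation}
Since $q_\pm$ is nearest to $y_\pm$ in $C_Q$ up to $O(\eps\rho)=o(\sigma)$, we also have
$$
\langle v,\nu_+\rangle\ge-o(\sigma+|v|),\qquad \langle v,\nu_-\rangle\le o(\sigma+|v|).
$$
Both $\nu_+$ and $\nu_-$ point to the same side of $E$, at an angle of at least $\theta$. These two inequalities therefore bound the component of $v$ normal to $E$, from below and from above, by $O(|\langle v,e_Q\rangle|)+o(\sigma+|v|)$. As $v$ is tangent to $\Sp$ at $Q$ up to $o(|v|)$, we conclude from \eqref{eq:narrow} that $|v|=O(\sigma)$. Likewise $|v'|=O(\sigma)$. Now \eqref{eq:narrow} and \eqref{eq:wide} give $\sqrt2\le2-\sqrt2+o(1)$, which is absurd.
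\end{proof}

It remains to establish the two patterns.

\begin{proof}[Proof of {\rm(D1)}]
The convex hull of $B_P\cup\cB_{\theta/2}(x)$ contains no tip but $P$. Indeed, another tip on a segment from $B_P$ to $\cB_{\theta/2}(x)$ would have distance between $\rho/4$ and $\pi-\theta/3$ from $P$. The great circle carrying the segment would then be $o(1)$-close to one of the six chosen circles, which is impossible for good $x$. So (L) gives
$$
d(y,q)\ge|u(y)-u_P|\qquad\text{for all }y\in\cB_{\theta/2}(x),\ q\in C_P,
$$
and likewise for $P'$. For $y=x$ this is the assertion about closest points. If the two levels differ by $N\rho$, it also shows that $F(y):=d(p,y)+d(y,p')$ satisfies
\begin{equation}\label{eq:F}
F\ge N\rho\ \text{ on }\cB_{\theta/2}(x),\qquad F(x)\le N\rho+O(\eps\rho).
\end{equation}

Put $\mu:=d(p,-p')$. Suppose that $\mu$ stays away from zero along a subsequence, and pass to limits of $p$, $p'$ and $x$. By \eqref{eq:F} the limit of $x$ is a local minimum of the limit of $F$. Both distance functions are smooth there, so they have opposite gradients. Hence the limits of $p$ and $p'$ are distinct, and the limit of $x$ lies on the unique great circle through them. This contradicts the definition of good points. Thus $\mu\to0$.

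Let $\phi(y)$ be the angle at $p$ between $-p'$ and $y$, taken to be $\pi$ if $\mu=0$. On $\cB_{\theta/2}(x)$ we have
$$
F(y)=\pi+d(p,y)-d(-p',y)=\pi+\mu\cos\phi(y)+O(\mu^2).
$$
Within this ball the direction from $p$ to $y$ can be turned by any angle less than $\theta/2$ either way. This lowers $\cos\phi$ by at least a fixed multiple of $1+\cos\phi(x)$. So \eqref{eq:F} yields
\begin{equation}\label{eq:mu}
\mu\bigl(1+\cos\phi(x)\bigr)=O(\eps\rho+\mu^2),\qquad \pi-N\rho=\mu+O(\eps\rho+\mu^2).
\end{equation}

If $\mu/r\to\infty$ along a subsequence, then $\phi(x)\to\pi$. So $x$ is $o(1)$-close to the great circle through $p$ and $p'$, which in turn is $o(1)$-close to the one through $P$ and $P'$. This is impossible, and hence $\mu=O(r)$. Therefore $P+P'=O(r)$, $N=m$ and $\sigma=O(r)$. In the thick case $\sigma<0$, and \eqref{eq:mu} forces $\mu=O(\eps\rho)$. In the thin case \eqref{eq:mu} gives $\mu=\sigma+o(\sigma)$ and $\phi(x)\to\pi$, that is, $-p'-p=-\sigma\nu(x)+o(\sigma)$.
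\end{proof}

\begin{proof}[Proof of {\rm(D2)}]
A single pair cannot serve all good points. To see this, let $x$ be served by $\{P,P'\}$, and let $z\in[p,x]$ have distance $t=\kappa\rho$ from $p$, where $\kappa$ is a small constant. We have $|u(z)-u_P|=d(z,K)$, and the lag is $o(\rho)$, so $d(z,K)\ge t-o(\rho)$. If $\nu(x)$ made an angle less than $\frac\pi2-\frac1{10}$ with the inward tangent of the spine at $P$, we would have
$$
d(z,K)\le t\cos\tfrac1{10}+O(t^2/\rho)+O(r),
$$
a contradiction for small $\kappa$. So the points served by one pair lie in a lune of area $2\pi+\frac25<4\pi-1$. Each tip is $O(r)$-close to the antipode of at most one other tip. By (D1) the tips therefore form two pairs, and both serve good points.

Bend $E$ within distance $O(r)$ of $-P$ and $-Q$ so that it passes through $P'$ and $Q'$. We obtain a Jordan curve through $P,Q,P',Q'$ in this order. On each of the two discs that it bounds, $u$ has a single-valued branch, which assigns levels to all four tips. The absolute difference of the levels of two consecutive tips is the same for both discs, since it can be read off along their common side.

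This difference is a lower bound for the distance between any two points of the corresponding caps. For instance, the segments joining $B_P$ to $B_Q$ miss $P'$ and $Q'$ by the triangle inequality. They can thus be deformed into the side $PQ$, passing over $P$ or $Q$ only inside $B_P$ or $B_Q$, where this does not affect the level difference. In particular
$$
\Delta_1:=|u_Q-u_P|\quad\text{and}\quad\Delta_2:=|u_{P'}-u_Q|\quad\text{are at most }\pi-\rho/5<m\rho .
$$

Let $x$ be served by $\{P,P'\}$. The half great circle from $P$ through $x$ to $-P$ makes an angle of at least $\theta$ with $E$. So it stays in the disc containing $x$ until it enters $B_{P'}$. By (D1) and (L), $|u_{P'}-u_P|=m\rho$ in that disc. The triangle inequality for the levels, by way of $Q$ or of $Q'$, now gives \eqref{eq:equator}.

Finally, continue the branch across the side $PQ$ into the other disc. The levels of $P$ and $Q$ are unchanged, while that of $P'$ is reflected in $u_Q$. So $|u_{P'}-u_P|$ equals $\Delta_1+\Delta_2$ in one disc and $|\Delta_1-\Delta_2|<m\rho$ in the other. Hence $\{P,P'\}$ serves good points on one side of $E$ only. The same holds for $\{Q,Q'\}$. Since there are good points on both sides, the two pairs serve opposite sides.
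\end{proof}

\section{Final Remark}\label{sec:4}

Problem (P) is now solved for $\vartheta\ge\pi/4$, and for all smaller $\vartheta$ the loss of length is known up to an absolute factor. We have not computed the constant $c$, and we have not found the longest ropes for intermediate $\vartheta<\pi/4$.

It is tempting to guess that they are always the spirals $\beta_\vartheta$, but this is false. Split the misfit as $\tau=\tau_1+\tau_2$, use the radii $\tau_1+(2j+1)\vartheta$, and insert the connecting arcs of Section \ref{sec:2} at both $o$ and $-o$, with parameters $\tau_1$ and $\tau_2$. As $n\ge2$, the two modifications concern different annuli. The proof of Theorem \ref{thm:spiral} then gives a rope with loss $\Phi(\tau_1)+\Phi(\tau_2)$. For $\vartheta$ near a fixed $\vartheta_n$,
$$
\Phi(\tau)=(\pi-2)\Bigl(\tau\cos\vartheta+\frac{\cos^2\vartheta}{2\sin\vartheta}\,\tau^2\Bigr)+O(\tau^3),
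$$
so $2\Phi(\tau/2)<\Phi(\tau)$ for small $\tau>0$. Just below each $\vartheta_n$ with $n\ge2$ it therefore pays to share the misfit between two antipodal spots. Whether the loss, divided by $\vartheta$, converges as $n\to\infty$ with $\delta$ fixed is a natural next question.

\end{document}
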